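\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=0.9in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dR}{\mathbb{R}^d}
\newcommand{\dZ}{\mathbb{Z}^d}
\newcommand{\LL}{L_2(\mathbb{R}^d)}
\newcommand{\dm}{\mathsf{M}}
\newcommand{\si}{\mathtt{S}}
\newcommand{\AS}{\operatorname{\mathsf{AS}}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\fr}{\mathcal{F}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gep}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

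\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Homogeneous wavelets and framelets]{Homogeneous Wavelets and Framelets without a Prescribed Refinable Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han linked homogeneous framelets and Riesz wavelets to nonhomogeneous ones under hypotheses on the space generated by their negative dilates: finite length for framelets and shift-invariance for Riesz wavelets. We treat both problems without these hypotheses. Let $\dm$ be an integer matrix with $m=|\det(\dm)|\ge2$. Every homogeneous framelet, tight framelet or dual framelet with $s$ generators extends to a nonhomogeneous one whose coarse space has mean dimension at most $s/(m-1)$, and this bound is sharp. For tight framelets it yields the trivial intersection property in Baggett's problem, in every dimension and for every finite $s$. For Riesz wavelets we answer Han's question by giving a necessary and sufficient condition for the existence of a nonhomogeneous extension. If $\dm$ is expansive, this condition follows from mild decay alone, and every compactly supported tight framelet comes from a compactly supported refinable vector function.
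\end{abstract}

\keywords{Homogeneous and nonhomogeneous affine systems, Riesz wavelets, tight and dual framelets, refinable structure, dimension function, Baggett's problem}
\subjclass[2020]{42C40, 42C15, 41A30}
\maketitle

\section{Introduction and Motivations}

Most wavelets and framelets are built from refinable functions, although their definitions mention no such functions. In this paper we ask how much of that structure is forced by the frame or basis property itself.

Throughout, $\dm$ is a $d\times d$ integer matrix with $m:=|\det(\dm)|\ge 2$. It is \emph{expansive} if all its eigenvalues lie outside the closed unit disk, and we assume this only where stated. On $\LL$ we use the unitary operators $Df:=m^{1/2}f(\dm\cdot)$ and $T_kf:=f(\cdot-k)$, which satisfy $D^{-1}T_k=T_{\dm k}D^{-1}$. Generating sets are countable indexed families in $\LL$. Put
\[
\AS_+(\Psi):=\{D^jT_k\psi : j\ge0,\,k\in\dZ,\,\psi\in\Psi\},\quad
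\AS_-(\Psi):=\{D^jT_k\psi : j<0,\,k\in\dZ,\,\psi\in\Psi\},
\]
and let $\V_\pm(\Psi)$ be the closed linear span of $\AS_\pm(\Psi)$. The homogeneous and nonhomogeneous affine systems are
\[
\AS(\Psi):=\AS_-(\Psi)\cup\AS_+(\Psi),\qquad
\AS_0(\Phi;\Psi):=\{T_k\varphi : k\in\dZ,\,\varphi\in\Phi\}\cup\AS_+(\Psi).
\]
Following \cite{han17}, we call $\Psi$ \emph{a homogeneous $\dm$-framelet} with bounds $0<C_1\le C_2$ if
\[
C_1\|f\|^2\le\sum_{g\in\AS(\Psi)}|\la f,g\ra|^2\le C_2\|f\|^2,\qquad f\in\LL.
\]
It is \emph{tight} if $C_1=C_2=1$, and it is \emph{a homogeneous Riesz $\dm$-wavelet} if $\AS(\Psi)$ is a Riesz basis of $\LL$. Two homogeneous framelets with the same index set form \emph{a homogeneous dual $\dm$-framelet} $(\tilde\Psi,\Psi)$ if $f=\sum_{g\in\AS(\Psi)}\la f,g\ra\tilde g$ for all $f$. The same terms without the word ``homogeneous'' are applied to $\{\Phi;\Psi\}$ and refer to $\AS_0(\Phi;\Psi)$.

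A closed subspace of $\LL$ is \emph{shift-invariant} if it is invariant under all $T_k$, $k\in\dZ$. The smallest such space containing $\Phi$ is denoted by $\si(\Phi)$. With $\wh f(\xi):=\int f(x)e^{-ix\cdot\xi}dx$, the \emph{dimension function} and the \emph{mean dimension} of $S=\si(\Phi)$ are
\[
\dim_S(\xi):=\dim\operatorname{span}\big\{(\wh\varphi(\xi+2\pi k))_{k\in\dZ} : \varphi\in\Phi\big\},\qquad
\mu(S):=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\dim_S(\xi)\,d\xi.
\]
The least number of generators of $S$ is its \emph{length} $\len(S)=\|\dim_S\|_\infty$. We say that $\{\Phi;\Psi\}$ has \emph{the refinable structure} if
\begin{equation}\label{refstr}
\si(\Phi)\cup\si(\Psi)\subseteq D\si(\Phi).
\end{equation}
Finally, the smallest shift-invariant space containing $\V_-(\Psi)$ is $\si(H)$, where
\begin{equation}\label{H}
H:=\{m^{-j/2}D^{-j}\psi : j\ge1,\ \psi\in\Psi\}.
\end{equation}

Let $\dm$ be expansive and $\#\Psi=s<\infty$. By \cite{css98,rs97}, a homogeneous framelet $\Psi$ gives the framelet $\{H;\Psi\}$, but this does not limit the dimension of the coarse space. In fact $\si(H)$ can be all of $\LL$, even if the frame is nearly tight \cite{br05}. Han \cite[Propositions~3.3 and~4.3, Theorems~3.5, 3.6 and~4.4]{han17} obtained smaller extensions by assuming either $\len(\si(H))<\infty$ or \eqref{refstr} with a finite $\Phi$. For Riesz wavelets, \cite[Theorem~5.3]{han17} characterizes the existence of a Riesz wavelet $\{\Phi;\Psi\}$ when $\V_-(\Psi)$ is shift-invariant, which means that the dual basis is again an affine system. Han asked for a characterization without this assumption, and whether it can be deleted from items (i), (iv) and (vii) of that theorem.

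The tight case is related to Baggett's problem \cite[Problem~2.5]{br20}, which asks whether $\bigcap_jD^j\V_-(\Psi)=\{0\}$. See \cite{bfmp09} for the version with several generators on $\dR$. Bownik \cite{bow09} proved this under the assumption that $\dim_{\V_-(\Psi)}$ is finite on a set of positive measure. For $d=1$, $\dm=2$ and $s=1$, an affirmative answer is given in a preprint of Dai \cite{dai22}, and Bownik and Rzeszotnik \cite{br05} had shown that such an answer places every compactly supported tight framelet in a multiresolution analysis. We claim no priority for these conclusions in that case. Our proofs do not use them.

Our main results are the following.
\begin{enumerate}
\item[(1)] Every homogeneous framelet has a nonhomogeneous extension with the same bounds and
\begin{equation}\label{main}
\mu(\si(\Phi))\le\frac{\mu(\si(\Psi))}{m-1}\le\frac{\#\Psi}{m-1}.
\end{equation}
This is sharp, and dual framelets have extensions satisfying the same inequality (Theorems~\ref{thm:frame} and~\ref{thm:dual}). For tight framelets $\si(\Phi)=\si(H)$, and Baggett's problem has an affirmative answer for all $d$, all $\dm$ and all finite $\Psi$ (Theorem~\ref{thm:tight}).
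\item[(2)] For expansive $\dm$, a tight or dual framelet with $s$ exponentially decaying generators needs at most $s/(m-1)$ coarse generators (Theorem~\ref{thm:exp}). A tight framelet generated by one Schwartz function may need infinitely many (Example~\ref{ex:schwartz}). Compactly supported tight framelets have the refinable structure with finitely supported filters (Theorem~\ref{thm:compact}).
\item[(3)] Both of Han's questions on Riesz wavelets are answered in Section~5. His criterion remains necessary and sufficient once the dual wavelet, which need not exist, is replaced by an average of the dual basis (Theorem~\ref{thm:riesz}). For expansive $\dm$, the criterion is satisfied (Theorem~\ref{thm:rieszloc}) whenever
\begin{equation}\label{log}
\sum_{n\in\dZ}\log(2+|n|)\,\|\psi\chi_{Q+n}\|<\infty\quad\text{for all }\psi\in\Psi,\qquad Q:=[0,1)^d.
\end{equation}
\end{enumerate}
Condition \eqref{log} holds if $(1+|x|)^{d/2+\gep}\psi\in\LL$ for some $\gep>0$. The last assertion is an analogue of the theorems of Lemari\'e-Rieusset \cite{lem93} and Auscher \cite{aus95} on orthogonal and biorthogonal wavelets, but it requires neither smoothness nor a dual wavelet.

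Section~2 contains the spectral counting argument behind \eqref{main}. We apply it to framelets and tight framelets in Section~3, to dual framelets and compactly supported framelets in Section~4, and to Riesz wavelets in Section~5.

\section{Auxiliary Results on Shift-Invariant Spaces}

In this section we collect some rules for dimension functions and prove the estimate on which the paper rests. Relations between dimension functions are understood almost everywhere.

The orthogonal projection onto $S$ is denoted by $P_S$. A bounded operator is \emph{shift-preserving} if it commutes with all $T_k$, $k\in\dZ$. When the shifts of $\Phi$ form a Bessel sequence, we write
\[
\fr_\Phi f:=\sum_{\varphi\in\Phi}\sum_{k\in\dZ}\la f,T_k\varphi\ra T_k\varphi,
\]
and we call $\Phi$ \emph{a Parseval set for $S$} if $\fr_\Phi=P_S$. The bracket product $[\wh f,\wh g]:=\sum_{k\in\dZ}\wh f(\cdot+2\pi k)\ol{\wh g(\cdot+2\pi k)}$ is integrable over a period and has Fourier series $\sum_k\la f,T_kg\ra e^{-ik\cdot\xi}$.

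We use the following standard facts \cite{bdr94,bow00}. Every shift-invariant space $S$ has a Parseval set with $\len(S)$ elements, and every Parseval set $\Phi$ for $S$ satisfies
\begin{equation}\label{trace}
\dim_S=\sum_{\varphi\in\Phi}[\wh\varphi,\wh\varphi],\qquad \mu(S)=\sum_{\varphi\in\Phi}\|\varphi\|^2.
\end{equation}
The dimension function is subadditive on sums and additive on countable orthogonal sums, so it is continuous along increasing sequences of spaces. If the shifts of $\Phi$ form a Riesz sequence, then $\dim_{\si(\Phi)}=\#\Phi$.

\begin{lemma}\label{lem:dim}
Let $S,S'$ be shift-invariant spaces and let $A$ be shift-preserving.
\begin{enumerate}
\item[(i)] $\dim_S=\dim_{S\cap\ker A}+\dim_{\ol{AS}}$.
\item[(ii)] If $S\cap(S')^\perp=\{0\}$, then $\dim_S\le\dim_{S'}$.
\item[(iii)] $DS$ is shift-invariant and $\mu(DS)=m\mu(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The partial isometry in the polar decomposition of $AP_S$ is shift-preserving and maps $S\ominus(S\cap\ker A)$ unitarily onto $\ol{AS}$. It carries Parseval sets to Parseval sets and preserves the numbers $\la\varphi,T_k\varphi\ra$. Thus (i) follows from \eqref{trace}, and (ii) follows by taking $A=P_{S'}$. If $\Phi$ is a Parseval set for $S$ and $\Gamma$ is a set of representatives of $\dZ/\dm\dZ$, then $\{DT_\gamma\varphi:\gamma\in\Gamma,\varphi\in\Phi\}$ is a Parseval set for $DS$. This gives (iii).
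\end{proof}

A map $u$ from $\dZ$ to a Hilbert space is \emph{periodic} if it is invariant under a subgroup of finite index, and \emph{limit periodic} if it is a uniform limit of periodic maps. For limit periodic maps the mean
\[
\Av_nu(n):=\lim_{N\to\infty}(2N+1)^{-d}\sum_{n\in[-N,N]^d\cap\dZ}u(n)
\]
exists, is translation invariant, and commutes with uniform limits. The next lemma is a form of the averaging argument behind quasi-affine systems \cite{css98,lau02,rs97}. For expansive $\dm$, item (iii) is contained in \cite{bow09}. We include a proof that covers all $\dm$.

\begin{lemma}\label{lem:av}
Suppose that $\sum_{\psi\in\Psi}\|\psi\|^2<\infty$. For $j\ge1$ put $q_j(f):=\sum_{\psi\in\Psi}\sum_{k\in\dZ}|\la f,D^{-j}T_k\psi\ra|^2$.
\begin{enumerate}
\item[(i)] $\sum_{j\ge1}\sup_{n\in\dZ}q_j(T_nf)<\infty$ for all $f$ in a dense subspace $\mathscr D$ of $\LL$.
\item[(ii)] If $\AS_-(\Psi)$ is a Bessel sequence, then for every $f\in\LL$ the series $\sum_{j\ge1}q_j(T_nf)$ converges uniformly in $n$, and
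\[
\Av_n\sum_{j\ge1}q_j(T_nf)=\sum_{h\in H}\sum_{k\in\dZ}|\la f,T_kh\ra|^2.
\]
\item[(iii)] Every shift-invariant space $S$ with $\mu(S)<\infty$ satisfies $\bigcap_{j\ge1}D^{-j}S=\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $m\ge2$, there is a nonzero $v\in\C^d$ with $\dm v=\lambda v$ and $|\lambda|>1$. The linear form $\ell(\xi):=v^\tp\xi$ satisfies $\ell(\dm^\tp\xi)=\lambda\ell(\xi)$. Let $\mathscr D$ consist of all $f$ such that $\wh f$ is bounded and vanishes outside some compact set $F\subset\{\xi\in\dR:\ell(\xi)\ne0\}$. This space is dense. The sets $F_j:=(\dm^\tp)^jF$ have bounded overlap, since $|\ell|$ is comparable to $|\lambda|^j$ on $F_j$.

The function $\wh{D^jf}=m^{-j/2}\wh f((\dm^\tp)^{-j}\cdot)$ vanishes outside $F_j$. Since $(\dm^\tp)^{-j}\dZ$ is a union of $m^j$ cosets of $\dZ$, we have $[\wh{D^jf},\wh{D^jf}]\le\|[\wh f,\wh f]\|_\infty$. By Parseval's identity and the Cauchy--Schwarz inequality,
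\[
q_j(f)=\frac1{(2\pi)^d}\sum_{\psi\in\Psi}\int_{[-\pi,\pi]^d}\big|[\wh{D^jf},\wh\psi]\big|^2
\le\frac{\|[\wh f,\wh f]\|_\infty}{(2\pi)^d}\int_{F_j}\sum_{\psi\in\Psi}|\wh\psi|^2.
\]
The right side is summable in $j$ and is unchanged by translating $f$. This proves (i).

In (ii), the seminorms $f\mapsto\sup_n(\sum_{j>J}q_j(T_nf))^{1/2}$ are uniformly bounded and tend to zero on $\mathscr D$, hence everywhere. The function
\[
n\mapsto q_j(T_nf)=\sum_{\psi\in\Psi}\sum_{k\in\dZ}|\la f,T_{\dm^jk-n}D^{-j}\psi\ra|^2
\]
is $\dm^j\dZ$-periodic with mean $m^{-j}\sum_{\psi}\sum_k|\la f,T_kD^{-j}\psi\ra|^2$. Summing over $j$ proves (ii).

For (iii), take for $\Psi$ a Parseval set for $S$. Then $\|P_{D^{-j}S}f\|^2=q_j(f)\to0$ for $f\in\mathscr D$, so the intersection is orthogonal to $\mathscr D$.
\end{proof}

Let $\fr_\pm f:=\sum_{g\in\AS_\pm(\Psi)}\la f,g\ra g$ whenever these systems are Bessel sequences. The operator $\fr_+$ is shift-preserving, and
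\begin{equation}\label{scale}
D\fr_+D^{-1}=\fr_+-\fr_\Psi,\qquad D\fr_-D^{-1}=\fr_-+\fr_\Psi.
\end{equation}
For a self-adjoint shift-preserving operator $A$, let $E_t(A)$ be its spectral subspace for the open interval $(t,\infty)$. This space is shift-invariant.

The usual count of dimensions in a generalized multiresolution analysis \cite{bmm99} subtracts $\mu(S)$ from $\mu(DS)$, which requires knowing that $\mu(S)$ is finite. We avoid this difficulty by counting in the spaces $E_t(A)$ with $t>0$. The resulting bound does not depend on $t$.

\begin{theorem}\label{thm:key}
Let $\AS(\Psi)$ be a Bessel sequence. Let $A$ be a self-adjoint shift-preserving operator such that $A\le C\fr_-$ for some $C>0$ and
\begin{equation}\label{keyhyp}
\la DAD^{-1}f,f\ra\le\la Af,f\ra\qquad\text{for all }f\perp\si(\Psi).
\end{equation}
Then $\mu(E_0(A))\le\mu(\si(\Psi))/(m-1)$.
\end{theorem}

\begin{proof}
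We may assume that $\mu(\si(\Psi))<\infty$. If $\Phi$ is a Parseval set for $S$ and $G$ is any countable family, then
\begin{equation}\label{swap}
\sum_{\varphi\in\Phi}\sum_{g\in G}\sum_{k\in\dZ}|\la\varphi,T_kg\ra|^2=\sum_{g\in G}\|P_Sg\|^2.
\end{equation}
With $S=\si(\Psi)$ and $G=\Psi$, this gives $\sum_\psi\|\psi\|^2\le\|\fr_\Psi\|\,\mu(\si(\Psi))<\infty$. Hence Lemma~\ref{lem:av} applies, and $\sum_{h\in H}\|h\|^2<\infty$. Taking the mean in
\[
\la Af,f\ra=\la AT_nf,T_nf\ra\le C\sum_{j\ge1}q_j(T_nf)
\]
gives $\la Af,f\ra\le C\sum_{h\in H}\sum_k|\la f,T_kh\ra|^2$.

Fix $t>0$ and let $\Phi$ be a Parseval set for $E_t:=E_t(A)$. By \eqref{trace} and \eqref{swap},
\begin{equation}\label{finite}
t\,\mu(E_t)\le\sum_{\varphi\in\Phi}\la A\varphi,\varphi\ra\le C\sum_{h\in H}\|h\|^2<\infty.
\end{equation}
No nonzero $f\in DE_t$ is orthogonal to both $E_t$ and $\si(\Psi)$, since \eqref{keyhyp} would then give
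\[
t\|f\|^2<\la DAD^{-1}f,f\ra\le\la Af,f\ra\le t\|f\|^2.
\]
Lemma~\ref{lem:dim} therefore yields
\[
m\,\mu(E_t)=\mu(DE_t)\le\mu(E_t)+\mu(\si(\Psi)).
\]
By \eqref{finite} we may subtract $\mu(E_t)$. Letting $t\downarrow0$ finishes the proof.
\end{proof}

Decay will enter through the modulations $e_\zeta f(x):=e^{-i\zeta\cdot x}f(x)$, $\zeta\in\dR$. If $S$ is shift-invariant, then so is $e_\zeta S$, and $\dim_{e_\zeta S}=\dim_S(\cdot+\zeta)$. For expansive $\dm$ we fix $\rho\in(0,1)$ with $\|\dm^{-j}\|=O(\rho^j)$ as $j\to\infty$.

\begin{lemma}\label{lem:mod}
Let $\dm$ be expansive and let $\Psi$ be a finite set satisfying \eqref{log} such that $\AS_+(\Psi)$ is a Bessel sequence. Then $\|e_\zeta\fr_+e_{-\zeta}-\fr_+\|\to0$ as $\zeta\to0$.
\end{lemma}

\begin{proof}
Let $R_\zeta$ be the synthesis operator of the family $D^jT_ke_{(\dm^\tp)^{-j}\zeta}\psi$, where $j\ge0$, $k\in\dZ$ and $\psi\in\Psi$. Each member is a unimodular multiple of $e_\zeta D^jT_k\psi$, so $R_\zeta R_\zeta^*=e_\zeta\fr_+e_{-\zeta}$. The synthesis operator of the shifts of a function $g$ has norm at most $\sum_n\|g\chi_{Q+n}\|$, because the shifts of each $g\chi_{Q+n}$ are orthogonal. Applying this at each scale gives
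\[
\|R_\zeta-R_0\|\le\sum_{\psi\in\Psi}\sum_{n\in\dZ}\|\psi\chi_{Q+n}\|\sum_{j\ge0}\min\big(2,\,C|\zeta|\rho^j(1+|n|)\big).
\]
The inner sum is $O(\log(2+|n|))$ uniformly for $|\zeta|\le1$, and it tends to zero with $\zeta$ for each $n$. The claim follows by dominated convergence.
\end{proof}

\section{From Homogeneous Framelets to Nonhomogeneous Framelets}

In this section we find the smallest nonhomogeneous extension of an arbitrary homogeneous framelet, and then specialize to tight framelets.

\begin{theorem}\label{thm:frame}
Let $\Psi$ be a homogeneous $\dm$-framelet with bounds $C_1,C_2$, and put $E:=E_0(C_1I-\fr_+)$.
\begin{enumerate}
\item[(i)] There is a set $\Phi$ with $\si(\Phi)=E$ and $\#\Phi=\len(E)$ such that $\{\Phi;\Psi\}$ is an $\dm$-framelet with bounds $C_1,C_2$. It satisfies \eqref{main}.
\item[(ii)] If $\{\Phi';\Psi\}$ is any $\dm$-framelet with lower bound $C_1$, then $\dim_{\si(\Phi')}\ge\dim_E$ and hence $\#\Phi'\ge\#\Phi$.
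\item[(iii)] Suppose that $\dm$ is expansive and that $\Psi$ is finite and satisfies \eqref{log}. Then for each $c\in(0,C_1)$ there is a finite set $\Phi_c$ such that $\{\Phi_c;\Psi\}$ is an $\dm$-framelet with bounds $c,C_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $A:=C_1I-\fr_+$. The lower frame inequality says that $A\le\fr_-$, and $DAD^{-1}=A+\fr_\Psi$ by \eqref{scale}. So Theorem~\ref{thm:key} gives $\mu(E)\le\mu(\si(\Psi))/(m-1)$. Let $A_+$ be the positive part of $A$, let $\Phi_0$ be a Parseval set for $E$ with $\len(E)$ elements, and put $\Phi:=A_+^{1/2}\Phi_0$. Then $\fr_\Phi=A_+$ and $\si(\Phi)=(\ker A_+)^\perp=E$. The frame operator of $\AS_0(\Phi;\Psi)$ is $A_+ +\fr_+$. This is the function $x\mapsto\max(C_1,x)$ of $\fr_+$, so its spectrum lies in $[C_1,C_2]$. This proves (i).

Every nonzero $f\in E$ satisfies $\la\fr_+f,f\ra<C_1\|f\|^2$ and so cannot be orthogonal to $\si(\Phi')$. Thus (ii) follows from Lemma~\ref{lem:dim}(ii).

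For (iii), put $t:=C_1-c$. By (i) with $c$ in place of $C_1$, it suffices to bound $\dim_{E_t(A)}$. Lemma~\ref{lem:mod} gives $\delta\in(0,\pi)$ with $\|e_{-\zeta}Ae_\zeta-A\|\le t$ for $|\zeta|\le\delta$. For such $\zeta$ and $0\ne f\in E_t(A)$, we have $\la Ae_\zeta f,e_\zeta f\ra>0$, so $e_\zeta f\notin E^\perp$. By Lemma~\ref{lem:dim}(ii), $\dim_{E_t(A)}(\xi)\le\dim_E(\xi-\zeta)$ for almost every $\xi$. Averaging over $|\zeta|\le\delta$ and using Fubini's theorem bounds $\dim_{E_t(A)}$ by a constant multiple of $\delta^{-d}\mu(E)$.
\end{proof}

The constant in \eqref{main} cannot be lowered. Indeed, if $\Psi$ is a homogeneous Riesz wavelet with $s$ elements, then Lemmas~\ref{lem:dim}(ii) and~\ref{lem:W} give $\mu(\si(\Phi))\ge s/(m-1)$ whenever $\AS_0(\Phi;\Psi)$ is complete.

For tight framelets the coarse space is uniquely determined. Item (i) below is essentially known \cite{han17,ltw01}. The main assertion is the upper bound in item (ii).

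\begin{theorem}\label{thm:tight}
Let $\Psi$ be a homogeneous tight $\dm$-framelet and put $V:=\V_-(\Psi)$.
\begin{enumerate}
\item[(i)] $V=\si(H)$, and there is a tight $\dm$-framelet $\{\Phi;\Psi\}$ with $\#\Phi=\len(V)$. Every tight $\dm$-framelet $\{\Phi;\Psi\}$ satisfies $\si(\Phi)=V$ and \eqref{refstr}.
\item[(ii)] $\dfrac{\mu(\si(\Psi))}{m}\le\mu(V)\le\dfrac{\mu(\si(\Psi))}{m-1}$.
\item[(iii)] If $\mu(\si(\Psi))<\infty$, in particular if $\Psi$ is finite, then $\bigcap_{j\in\Z}D^jV=\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $I-\fr_+=\fr_-\ge0$, so the space $E$ of Theorem~\ref{thm:frame} is $(\ker\fr_-)^\perp=V$. In particular, $V$ is shift-invariant and equals $\si(H)$. The framelet $\{\Phi;\Psi\}$ is tight exactly when $\fr_\Phi=\fr_-$, and this forces $\si(\Phi)=V$. By the definition of $V$ we have $V\cup\si(\Psi)\subseteq DV$, which gives \eqref{refstr} and the lower bound in (ii). The remaining assertions follow from Theorem~\ref{thm:frame}(i) and Lemma~\ref{lem:av}(iii).
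\end{proof}

The spaces $D^jV$ increase and have dense union, so item (iii) says that they form a generalized multiresolution analysis in the sense of \cite{bmm99}.

Two examples with $d=1$ and $\dm=2$ show the limits of Theorem~\ref{thm:tight}. In both, every $\psi\in\Psi$ satisfies $\wh\psi\,\wh\psi(\cdot+2\pi k)=0$ for $k\in\Z\setminus\{0\}$. Consequently $D^{-j}\fr_\Psi D^j$ is the Fourier multiplier with symbol $\sum_\psi|\wh\psi(2^j\xi)|^2$.

\begin{example}
Let $\wh{\psi^n}(\xi):=(e^{-\xi^2/4}-e^{-\xi^2})^{1/2}\chi_{[2\pi n,2\pi(n+1))}(\xi)$ for $n\in\Z$. The symbols telescope, so these functions form a homogeneous tight framelet and $\fr_-$ has symbol $e^{-\xi^2}$. Thus $V=L_2(\R)$. The hypothesis in item (iii) therefore cannot be weakened to $\sum_\psi\|\psi\|^2<\infty$.
\end{example}

\begin{example}\label{ex:schwartz}
We construct a homogeneous tight framelet $\{\psi\}$ with $\psi$ in the Schwartz class and $\len(V)=\infty$. Put $\tau:=\sum_{l\ge1}2^{-l^2}$ and $t_n:=2^{n^2-1}(\tau+n)$ for $n\ge2$. Then
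\[
t_n\in I_n:=\lfloor t_n\rfloor+\tfrac12+(2^{-2n-2},2^{-2n-1}).
\]
The intervals $I_n$ and $[-\frac1{16},\frac1{16}]$ are pairwise disjoint modulo $\Z$. Choose a real smooth function $g$ supported in $\{\frac1{64}\le|t|\le\frac1{16}\}$ with $\sum_{j\in\Z}g(2^jt)^2=1$ for $t\ne0$. Choose real $b_n\in C_c^\infty(I_n)$ with $b_n(t_n)\ne0$, and put $w_n(t):=\sum_{j\in\Z}b_n(2^jt)^2$. After multiplying $b_n$ by a small positive constant, we have $(1+|t|)^n|b_n^{(i)}(t)|+|w_n^{(i)}(t)|\le2^{-n}$ for $0\le i\le n$ and $|t|\ge\frac1{128}$. Then
\[
\wh\psi(2\pi t):=\Big(g(t)+\sum_{n\ge2}b_n(t)\Big)\Big(1+\sum_{n\ge2}w_n(t)\Big)^{-1/2}
\]
defines a Schwartz function with $\sum_{j\in\Z}|\wh\psi(2^j\xi)|^2=1$ for $\xi\ne0$. So $\{\psi\}$ is a homogeneous tight framelet, and $V$ consists of all $f$ with $\wh f=0$ outside the open set $\Omega:=\bigcup_{j\ge1}2^{-j}\{\wh\psi\ne0\}$. Thus $\dim_V(\xi)=\#\{k\in\Z:\xi+2\pi k\in\Omega\}$. As $2\pi(\tau+n)\in\Omega$ for all $n\ge2$, this exceeds any given number on some neighborhood of $2\pi\tau$. By Theorem~\ref{thm:tight}(i), no finite $\Phi$ makes $\{\Phi;\{\psi\}\}$ tight.
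\end{example}

\section{Dual Framelets and Compactly Supported Framelets}

In this section we prove \eqref{main} for dual framelets and turn it into a bound on $\#\Phi$ when the generators decay exponentially. Given a homogeneous dual $\dm$-framelet $(\tilde\Psi,\Psi)$, put
\begin{equation}\label{K}
K_+f:=\sum_{g\in\AS_+(\Psi)}\la f,g\ra\tilde g,\qquad
Kf:=f-K_+f=\sum_{g\in\AS_-(\Psi)}\la f,g\ra\tilde g,\qquad E:=(\ker K)^\perp.
\end{equation}
Both operators are shift-preserving.

\begin{theorem}\label{thm:dual}
Let $(\tilde\Psi,\Psi)$ be a homogeneous dual $\dm$-framelet. There are sets $\Phi\subset\V_-(\Psi)$ and $\tilde\Phi\subset\V_-(\tilde\Psi)$, each with $\len(E)$ elements, such that $(\{\tilde\Phi;\tilde\Psi\},\{\Phi;\Psi\})$ is a dual $\dm$-framelet, $\si(\Phi)=E$, and
\[
\mu(\si(\Phi))=\mu(\si(\tilde\Phi))\le\frac{\min\big(\mu(\si(\Psi)),\mu(\si(\tilde\Psi))\big)}{m-1}.
\]
Every dual $\dm$-framelet $(\{\tilde\Phi';\tilde\Psi\},\{\Phi';\Psi\})$ satisfies $\si(\Phi')\supseteq E$.
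\end{theorem}

\begin{proof}
Two Bessel sequences satisfying the reconstruction identity are both frames. Hence two sets $\Phi,\tilde\Phi$ with Bessel shifts give a dual framelet exactly when
\begin{equation}\label{Kfactor}
Kf=\sum_{\varphi\in\Phi}\sum_{k\in\dZ}\la f,T_k\varphi\ra T_k\tilde\varphi,\qquad f\in\LL.
\end{equation}
This identity implies $\si(\Phi)^\perp\subseteq\ker K$, which is the last assertion. It holds if $\Phi$ is a Parseval set for $E$ and $\tilde\Phi:=K\Phi$. For this choice, $\Phi\subset\ol{\ran K^*}\subseteq\V_-(\Psi)$ and $\si(\tilde\Phi)=\ol{\ran K}\subseteq\V_-(\tilde\Psi)$. Lemma~\ref{lem:dim}(i) gives $\dim_{\si(\tilde\Phi)}=\dim_E$.

Let $A:=K^*K$, so that $E_0(A)=E$. Since $\AS(\tilde\Psi)$ is a Bessel sequence, $A\le C\fr_-$. Moreover,
\[
DKD^{-1}f=Kf+\sum_{\psi\in\Psi}\sum_{k\in\dZ}\la f,T_k\psi\ra T_k\tilde\psi.
\]
For $f\perp\si(\Psi)$ we obtain $\la DAD^{-1}f,f\ra=\|DKD^{-1}f\|^2=\la Af,f\ra$. Theorem~\ref{thm:key} gives $\mu(E)\le\mu(\si(\Psi))/(m-1)$. Exchanging $\Psi$ and $\tilde\Psi$ replaces $K$ by $K^*$ and $E$ by $\ol{\ran K}$, and gives the other bound.
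\end{proof}

If $\AS(\tilde\Psi)$ is the canonical dual frame of $\AS(\Psi)$, then $K=(\fr_++\fr_-)^{-1}\fr_-$ and $E=\V_-(\Psi)$. So items (ii) and (iii) of Theorem~\ref{thm:tight} hold for every homogeneous framelet whose canonical dual is an affine system.

We say that $\psi$ has \emph{exponential decay} if $e^{\gep|x|}\psi\in\LL$ for some $\gep>0$. To use this property, regard $X:=L_2(Q)$ as a subspace of $\LL$ and consider the unitary Zak transform
\[
Z:\LL\to L_2(\T^d;X),\qquad Zf(z):=\sum_{n\in\dZ}z^n\chi_QT_{-n}f,\qquad z^n:=e^{-in\cdot\xi}.
\]
It satisfies $ZT_kf=z^kZf$ and $\la Zf(z),Zg(z)\ra=[\wh f,\wh g](\xi)$. For a shift-preserving $A$, put $A_n:=\chi_QT_{-n}A|_X$. If $\sum_n\|A_n\|<\infty$, then $ZAf(z)=A(z)Zf(z)$, where $A(z):=\sum_nA_nz^n$ is the \emph{symbol} of $A$. The images under $A$ of an orthonormal basis of $X$ generate $\ol{\ran A}$, and the dimension of a span is determined by the Gram matrix. Hence
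\begin{equation}\label{rank}
\dim_{\ol{\ran A}}(\xi)=\rank A(z).
\end{equation}

\begin{lemma}\label{lem:decay}
Let $\dm$ be expansive. Let $\Psi,\tilde\Psi$ each consist of $s<\infty$ functions with exponential decay, and suppose that $\AS_+(\Psi)$ and $\AS_+(\tilde\Psi)$ are Bessel sequences. Then the operator $K_+$ in \eqref{K} satisfies $\|(K_+)_n\|\le Ce^{-\delta|n|}$ for some $C,\delta>0$. If all generators have compact support, then $(K_+)_n=0$ for large $|n|$.
\end{lemma}

\begin{proof}
For $g=D^jT_k\psi$ put $x_g:=\dm^{-j}k$. If $u\in X$ is a unit vector, then $|\la u,g\ra|^2\le\int_{\dm^jQ-k}|\psi|^2$. For fixed $j\ge0$, the sets $\dm^jQ-k$ cover $\dR$ exactly $m^j$ times. If $|x_g|\ge L\ge2\sqrt d$, each $y\in\dm^jQ-k$ satisfies $|\dm^{-j}y|\ge L/2$, and so $|y|\ge c\rho^{-j}L$ with a constant $c>0$. Since $\rho^{-j}L\ge(\rho^{-j}+L)/2$, it follows that
\[
\sum_{g\in\AS_+(\Psi),\,|x_g|\ge L}|\la u,g\ra|^2\le\sum_{j\ge0}m^j\int_{|y|\ge c\rho^{-j}L}\sum_{\psi\in\Psi}|\psi(y)|^2dy\le C'e^{-\delta'L}.
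\]
For compactly supported generators the sum vanishes when $L$ is large. The same statements hold for $\tilde\Psi$. Now let $u,v\in X$ be unit vectors. In each term of
\[
\la(K_+)_nu,v\ra=\sum_{g\in\AS_+(\Psi)}\la u,g\ra\la T_{-n}\tilde g,v\ra,
\]
one of the points $x_g$ and $x_{T_{-n}\tilde g}=x_g-n$ has norm at least $|n|/2$. Split the sum accordingly. The Cauchy--Schwarz inequality and the Bessel bounds give the claim.
\end{proof}

\begin{theorem}\label{thm:exp}
Let $\dm$ be expansive and let $(\tilde\Psi,\Psi)$ be a homogeneous dual $\dm$-framelet with $\#\Psi=s<\infty$ whose generators have exponential decay.
\begin{enumerate}
\item[(i)] $\dim_E$ equals a constant integer $r$ with $1\le r\le s/(m-1)$. Thus the sets in Theorem~\ref{thm:dual} have $r$ elements. If $\tilde\Psi=\Psi$, then $\len(\si(H))=r$.
\item[(ii)] If all generators have compact support, then there is a dual $\dm$-framelet $(\{\tilde\Phi;\tilde\Psi\},\{\Phi;\Psi\})$ with finite sets $\Phi,\tilde\Phi$ of compactly supported functions. For $d=1$ one can take $\#\Phi=r$.
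\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:decay}, every finite minor of $K(z)$, taken in a fixed orthonormal basis of $X$, is real analytic in $\xi$. It either vanishes identically or is nonzero almost everywhere. So $\rank K(z)$ equals its supremum $r$ over $\T^d$ almost everywhere. By \eqref{rank} and Theorem~\ref{thm:dual}, $r=\mu(E)\le s/(m-1)$. Also $K\ne0$, since $D^jKD^{-j}\to I$ strongly as $j\to\infty$. If $\tilde\Psi=\Psi$, then $E=\V_-(\Psi)=\si(H)$. This proves (i).

In (ii), $K(z)$ is a Laurent polynomial of rank at most $r$ at every point of $\T^d$. Each $K_n$ is a linear combination of finitely many values $K(z)$, so it has finite rank. Let $u_1,\ldots,u_N$ be an orthonormal basis of the span of the ranges of all $K_n$ and $K_n^*$. We may regard $K(z)$ as an $N\times N$ matrix over the ring $\mathcal R$ of Laurent polynomials. Through $Z$, we identify $\mathcal R^N$ with the finite linear combinations of shifts of $u_1,\ldots,u_N$.

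If $K(z)=\tilde F(z)F(z)^*$ on $\T^d$ with matrices over $\mathcal R$, then the columns of $F$ and $\tilde F$ are compactly supported functions satisfying \eqref{Kfactor}. One may always take $F=I_N$. If $d=1$, then $\mathcal R$ is a principal ideal domain, so there is $U\in GL_N(\mathcal R)$ such that the last $N-r$ rows of $U^{-1}K$ vanish. In this case take for $\tilde F$ the first $r$ columns of $U$, and for $F^*$ the first $r$ rows of $U^{-1}K$.
\end{proof}

Thus the hypothesis $\len(\si(H))<\infty$ in \cite[Theorem~3.6]{han17} holds for every finite tight framelet with exponential decay. For compact support we can also recover the filters. On the line they satisfy the identities of the oblique extension principle of \cite{chs02,dhrs03}. Once finite rank is known, the algebra in item (ii) below is of a standard kind; compare \cite{hanbook}.

\begin{theorem}\label{thm:compact}
Let $\dm$ be expansive, and let the entries of $\psi=(\psi^1,\ldots,\psi^s)^\tp$ be compactly supported and form a homogeneous tight $\dm$-framelet $\Psi$.
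\begin{enumerate}
\item[(i)] There are a finite vector $\eta$ of compactly supported functions with $\si(\eta)=\V_-(\Psi)$ and matrices $\wh a,\wh b$ of trigonometric polynomials such that
\begin{equation}\label{filters}
\wh\eta(\dm^\tp\xi)=\wh a(\xi)\wh\eta(\xi),\qquad\wh\psi(\dm^\tp\xi)=\wh b(\xi)\wh\eta(\xi).
\end{equation}
\item[(ii)] If $d=1$, then $\eta$ can be chosen with $r\le s/(m-1)$ entries, and there is an $r\times r$ matrix $\wh\theta$ of trigonometric polynomials such that $\wh\varphi:=\wh\theta\wh\eta$ gives a compactly supported tight $\dm$-framelet $\{\varphi;\Psi\}$. With $\Theta:=\wh\theta^*\wh\theta$, we have
\begin{equation}\label{oep}
\wh a(\xi)^*\Theta(\dm\xi)\wh a(\xi+\tfrac{2\pi l}m)+\wh b(\xi)^*\wh b(\xi+\tfrac{2\pi l}m)=\delta_{l,0}\Theta(\xi),\qquad0\le l<m.
\end{equation}
\item[(iii)] If $d=1$ and $s=m-1$, then items {\rm(i)} and {\rm(ii)} hold with a scalar function $\eta$ and $\wh\theta=1$.
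\end{enumerate}
\end{theorem}

\begin{proof}
We keep the notation of the previous proof, with $K=\fr_-$ and $V:=\V_-(\Psi)=\ol{\ran K}$. Every $f\in V$ satisfies $Zf(z)\in\ran K(z)$ almost everywhere. So the compactly supported elements of $V$ form a submodule $\mathcal M$ of $\mathcal R^N$. Since $\mathcal R$ is Noetherian, $\mathcal M$ has a finite list of generators $\eta$. We have $\si(\eta)=V$, because $Ku_1,\ldots,Ku_N$ belong to $\mathcal M$ and generate $V$. The entries of $D^{-1}\eta$ and $D^{-1}\psi$ also lie in $\mathcal M$, which gives \eqref{filters}.

(ii) Let $U_1$ consist of the first $r$ columns of $U$. For $p\in\mathcal M$, the last $N-r$ entries of $U^{-1}p$ vanish. Also $\ran U_1(z)=\ran K(z)$ almost everywhere, so the columns of $U_1$ are orthogonal to $\ker K$ and lie in $\mathcal M$. We may therefore take them as the entries of $\eta$. Their shifts form a Riesz sequence, since $U_1(z)$ has rank $r$ on all of $\T$.

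As $K(z)\ge0$, we have $U^{-1}K(U^{-1})^*=\diag(G,0)$, where $G$ is an $r\times r$ matrix over $\mathcal R$ that is positive semidefinite on $\T$. The matrix Fej\'er--Riesz theorem \cite{ros68} states that such a matrix factors as $G=\vartheta\vartheta^*$ with an $r\times r$ polynomial matrix $\vartheta$. Then $K=(U_1\vartheta)(U_1\vartheta)^*$. With $\wh\theta:=\vartheta^\tp$ we obtain $\fr_\varphi=\fr_-$, so $\{\varphi;\Psi\}$ is tight.

As $f$ runs through $L_2(\R)$, the vector $v:=[\wh\eta,\wh f]$ runs through $L_2(\T)^r$, and $2\pi\la\fr_\varphi f,f\ra=\int_{-\pi}^\pi v^*\Theta v$. If $\wh g(\dm\xi)=\wh c(\xi)\wh\eta(\xi)$ with a trigonometric polynomial matrix $\wh c$, then Parseval's identity gives
\[
2\pi\la D^{-1}\fr_gDf,f\ra=\sum_{l=0}^{m-1}\int_{-\pi}^\pi(\wh cv)(\xi)^*\,(\wh cv)(\xi+\tfrac{2\pi l}m)\,d\xi.
\]
By \eqref{scale}, $\fr_\varphi=D^{-1}(\fr_\varphi+\fr_\psi)D$. Apply the last formula with $\wh c=\wh\theta(\dm\cdot)\wh a$ and with $\wh c=\wh b$. Since $v$ is arbitrary, polarization gives \eqref{oep}.

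(iii) Now $r=1$. Write $a,b,\theta,\Theta$ as Laurent polynomials in $z$, and let $\omega$ run through the $m$th roots of unity. Let $B(z)$ be the $m\times m$ matrix with columns $(a(z\omega),b(z\omega)^\tp)^\tp$. Then \eqref{oep} reads
\[
B^*\diag(\Theta(z^{\dm}),I_{m-1})B=\diag(\Theta(z\omega))_\omega,
\]
and so $|\det B(z)|^2\Theta(z^{\dm})=\prod_\omega\Theta(z\omega)$ on $\T$. Comparing the differences between the highest and lowest exponents shows that $\det B$ is a monomial. Comparing zeros then shows that $z\mapsto z^{\dm}$ permutes the multiset of nonzero roots of $\Theta$. These roots must therefore lie on $\T$, and they are the nonzero roots of $\theta$ with doubled multiplicities. Hence $\theta(z^{\dm})$ is a monomial times $\prod_\omega\theta(z\omega)$, and $a_0:=\theta(z^{\dm})a/\theta$ belongs to $\mathcal R$.

Put $b_0:=b/\theta$, and form $B_0$ from $a_0,b_0$ as $B$ was formed from $a,b$. This matrix is unitary almost everywhere on $\T$, so
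\[
B_0^*=B_0^{-1}=\diag(\theta(z\omega))_\omega\,B^{-1}\diag(\theta(z^{\dm})^{-1},I_{m-1}).
\]
The last $m-1$ columns on the right have entries in $\mathcal R$, and hence so does $b_0$. Replacing $\eta,a,b,\theta$ by $\varphi,a_0,b_0,1$ proves (iii).
\end{proof}

For $\dm=2$, item (iii) is a converse to Lawton's construction \cite{law90}: every compactly supported tight framelet with one generator comes from a finitely supported orthogonal wavelet filter bank. For $d\ge2$ we do not decide whether the tight extension itself can always be compactly supported.

\section{From Homogeneous Riesz Wavelets to Nonhomogeneous Riesz Wavelets}

In this section $\Psi$ is a homogeneous Riesz $\dm$-wavelet with $s<\infty$ elements and bounds $C_1,C_2$. With $\fr:=\fr_++\fr_-$, the dual basis of $\AS(\Psi)$ is $\{\fr^{-1}g\}_{g\in\AS(\Psi)}$. Since $\V_-(\Psi)$ need not be shift-invariant, we work instead with the shift-invariant space
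\[
W:=\V_+(\Psi)^\perp=\ker\fr_+.
\]

\begin{lemma}\label{lem:W}
We have $W\subseteq DW$ and $\mu(W)=s/(m-1)$.
\end{lemma}

\begin{proof}
Since $W\subseteq E_0(C_1I-\fr_+)$, Theorem~\ref{thm:frame} gives $\mu(W)<\infty$. By the Riesz basis property, $\V_+(\Psi)$ is the direct sum of $\si(\Psi)$ and $D\V_+(\Psi)$. Hence $W\subseteq DW$, and $P_{DW}$ maps $\si(\Psi)$ bijectively onto $\V_+(\Psi)\ominus D\V_+(\Psi)=DW\ominus W$. Lemma~\ref{lem:dim} now gives $m\mu(W)=\mu(W)+s$.
\end{proof}

The next lemma extends the trace formula for the dimension function of a biorthogonal wavelet (see \cite{han17,rs03}) to the case where no dual wavelet exists.

\begin{lemma}\label{lem:formula}
For each $\psi\in\Psi$, the mean
\begin{equation}\label{avdual}
\psi^\natural:=\Av_n\,T_{-n}\fr^{-1}T_n\psi
\end{equation}
exists in $\LL$. With absolute convergence in $L_1(\T^d)$, we have
\begin{equation}\label{formula}
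\dim_W=\sum_{j=1}^\infty\sum_{\psi\in\Psi}\big[\wh\psi((\dm^\tp)^j\cdot),\wh{\psi^\natural}((\dm^\tp)^j\cdot)\big].
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
\fr^{(n)}:=T_{-n}\fr T_n=\fr_++\sum_{j\ge1}T_{-n}D^{-j}\fr_\Psi D^jT_n.
\]
Each term is periodic in $n$. The sum over $j>J$, applied to $f$, has norm at most $(C_2\sum_{j>J}q_j(T_nf))^{1/2}$. By Lemma~\ref{lem:av}(ii), $n\mapsto\fr^{(n)}f$ is limit periodic for each $f$. Hence $n\mapsto\fr^{(n)}u(n)$ is limit periodic for every periodic $u$, and by uniform boundedness for every limit periodic $u$. The series
\[
\psi^{[n]}:=T_{-n}\fr^{-1}T_n\psi=C_2^{-1}\sum_{i\ge0}(I-C_2^{-1}\fr^{(n)})^i\psi
\]
converges uniformly in $n$. So $n\mapsto\psi^{[n]}$ is limit periodic, and $\psi^\natural$ exists.

Since $\fr$ commutes with $D$, we have $\fr^{-1}D^{-j}T_k\psi=T_{\dm^jk}D^{-j}\psi^{[k]}$. For $j\ge1$ this vector lies in $W$ by biorthogonality. Hence $D^{-j}\psi^{[k]}\in W$, and therefore $D^{-j}\psi^\natural\in W$. Define $u_{j,\psi}(\dm^jk):=\psi^{[k]}$ for $k\in\dZ$, and $u_{j,\psi}:=0$ outside $\dm^j\dZ$. This map is limit periodic with mean $m^{-j}\psi^\natural$.

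Let $f\in W$ and $g\in\LL$. Expand $T_nf$, which is orthogonal to $\AS_+(\Psi)$, in the dual basis and substitute $p=\dm^jk-n$. This gives
\[
\la f,g\ra=\la T_nf,T_ng\ra=\sum_{j\ge1}\sum_{\psi\in\Psi}\sum_{p\in\dZ}\la f,T_pD^{-j}\psi\ra\,\la T_pD^{-j}u_{j,\psi}(n+p),g\ra.
\]
For each $n$, the second factors have $l_2$-norm at most $C_1^{-1/2}\|g\|$. The sum over $j>J$ is thus at most $C_1^{-1/2}\|g\|(\sum_{j>J}q_j(T_nf))^{1/2}$ in modulus, which tends to zero uniformly in $n$. For fixed $j$, the sum over $p$ also converges uniformly in $n$, because $(\la f,T_pD^{-j}\psi\ra)_p$ is in $l_2$. We may therefore take the mean term by term. For $h=m^{-j/2}D^{-j}\psi\in H$, write $h^\natural:=m^{-j/2}D^{-j}\psi^\natural\in W$. Then
\[
\la f,g\ra=\sum_{h\in H}\sum_{p\in\dZ}\la f,T_ph\ra\la T_ph^\natural,g\ra,\qquad f\in W.
\]
Let $\Phi$ be a Parseval set for $W$. Taking $f=\varphi$ and $g=T_k\varphi$ and summing over $\Phi$, we get
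\[
\sum_{\varphi\in\Phi}\la\varphi,T_k\varphi\ra
=\sum_{h\in H}\sum_{\varphi\in\Phi}\sum_{p\in\dZ}\la T_{-k}h^\natural,T_{-p}\varphi\ra\la T_{-p}\varphi,h\ra
=\sum_{h\in H}\la h^\natural,T_kh\ra.
\]
The rearrangement is valid because the moduli of the terms sum to at most $\sum_h\|h\|\|h^\natural\|<\infty$. By \eqref{trace}, the integrable functions $\dim_W$ and $\sum_h[\wh{h^\natural},\wh h]$ have the same Fourier coefficients. Complex conjugation gives \eqref{formula}.
\end{proof}

We can now answer the first question of \cite{han17}.

\begin{theorem}\label{thm:riesz}
For a homogeneous Riesz $\dm$-wavelet $\Psi$ with $s<\infty$ elements, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a set $\Phi$ such that $\{\Phi;\Psi\}$ is a Riesz $\dm$-wavelet.
\item[(ii)] The dimension function of $\V_+(\Psi)^\perp$ is constant almost everywhere.
\item[(iii)] With $\psi^\natural$ as in \eqref{avdual}, the function $\sum_{j\ge1}\sum_{\psi\in\Psi}[\wh\psi((\dm^\tp)^j\cdot),\wh{\psi^\natural}((\dm^\tp)^j\cdot)]$ is constant almost everywhere.
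\item[(iv)] There is a Riesz $\dm$-wavelet $\{\Phi;\Psi\}$ such that $\si(\Phi)\subseteq D\si(\Phi)$ and the shifts of $\Phi$ are orthonormal and orthogonal to $\AS_+(\Psi)$.
\end{enumerate}
In this case both constants equal $s/(m-1)$, and so does $\#\Phi$ for every $\Phi$ in item {\rm(i)}.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). The space $\LL$ is the direct sum of $\si(\Phi)$ and $\V_+(\Psi)$, so $P_W$ maps $\si(\Phi)$ bijectively onto $W$. By Lemma~\ref{lem:dim}(i), $\dim_W=\dim_{\si(\Phi)}=\#\Phi$.

(ii)$\Rightarrow$(iv). By Lemma~\ref{lem:W}, the constant is $r:=s/(m-1)$. Take a Parseval set $\Phi$ for $W$ with $r$ elements. Their norms are at most one and their squared norms sum to $r$. So all have norm one, and their shifts form an orthonormal basis of $W$. Since $\AS_+(\Psi)$ is a Riesz basis of $W^\perp$ and $W\subseteq DW$, item (iv) follows.

Clearly (iv) implies (i), and (ii) is equivalent to (iii) by Lemma~\ref{lem:formula}.
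\end{proof}

If the dual basis is an affine system $\AS(\tilde\Psi)$, then $\psi^{[n]}=\tilde\psi$ for all $n$. In that case item (iii) is exactly the criterion in \cite[Theorem~5.3(ii)]{han17}. It fails for the Journ\'e wavelet, as shown at the end of \cite{han17}, but it cannot fail for localized generators.

\begin{theorem}\label{thm:rieszloc}
Let $\dm$ be expansive and let $\Psi$ be a homogeneous Riesz $\dm$-wavelet with $s<\infty$ elements satisfying \eqref{log}. Then all statements of Theorem~\ref{thm:riesz} hold, and in particular $m-1$ divides $s$. If $d=1$ and the generators have exponential decay, then there is a Riesz $\dm$-wavelet $\{\Phi;\Psi\}$ with $\Phi\subset C_c^\infty(\R)$.
\end{theorem}

\begin{proof}
Since $\AS_+(\Psi)$ is a Riesz basis of $W^\perp$ with lower bound $C_1$, we have $\fr_+\ge C_1I$ on $W^\perp$. By Lemma~\ref{lem:mod}, $\|e_{-\zeta}\fr_+e_\zeta-\fr_+\|<C_1$ for all small $\zeta$. For such $\zeta$ and $0\ne f\in W$, we get $\la\fr_+e_\zeta f,e_\zeta f\ra<C_1\|f\|^2$, so $e_\zeta f\notin W^\perp$. Lemma~\ref{lem:dim}(ii) gives $\dim_W(\cdot+\zeta)\le\dim_W$. Both sides have the same finite integral over a period, so they are equal. An integrable periodic function that is invariant under all small translations is constant, and the first assertion follows.

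Now let $d=1$ and assume exponential decay. By Lemma~\ref{lem:decay}, $\fr_+$ has a norm continuous symbol. Its spectrum lies in $\{0\}\cup[C_1,C_2]$, so $P_W$ is a norm limit of polynomials in $\fr_+$. Thus $ZP_WZ^{-1}$ is multiplication by a norm continuous family of projections $P(z)$ of rank $r=s/(m-1)$. Every complex vector bundle over the circle is trivial. Hence there are continuous maps $v_1,\ldots,v_r:\T\to X$ whose values form an orthonormal basis of $\ran P(z)$. The set $\Phi_0:=\{Z^{-1}v_1,\ldots,Z^{-1}v_r\}$ then satisfies item (iv) of Theorem~\ref{thm:riesz}.

Approximate each $v_\ell$ uniformly by a Laurent polynomial with coefficients in $C_c^\infty(0,1)$. The synthesis operator of the shifts of a function $g$ has norm $\operatorname{ess\,sup}_z\|Zg(z)\|$. So the synthesis operator of $\AS_0(\Phi_0;\Psi)$ changes by an arbitrarily small amount in norm and remains invertible.
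\end{proof}

Han's second question concerns the shift-invariance of $\V_-(\Psi)$ in items (i), (iv) and (vii) of \cite[Theorem~5.3]{han17}. The next result shows that it can be deleted from item (vii). For a set $\Phi$ generating a multiresolution analysis, this goes back to Bownik \cite{bow03}.

\begin{prop}\label{prop:vii}
Let $\Psi$ be a homogeneous Riesz $\dm$-wavelet with $s<\infty$ elements. Then $\mu(\si(H))\ge s/(m-1)$, with equality if and only if $\V_-(\Psi)$ is shift-invariant. In particular, $\V_-(\Psi)$ is shift-invariant whenever \eqref{refstr} holds for some $\Phi$ with $\#\Phi\le s/(m-1)$.
\end{prop}

\begin{proof}
The space $\LL$ is the direct sum of $\V_-(\Psi)$ and $\V_+(\Psi)$, and $\V_-(\Psi)\subseteq\si(H)$. Hence $P_W\si(H)=W$, and Lemmas~\ref{lem:dim}(i) and~\ref{lem:W} give
\[
\mu(\si(H))=\frac s{m-1}+\mu\big(\si(H)\cap\V_+(\Psi)\big).
\]
By the same direct sum decomposition, the last term vanishes exactly when $\si(H)=\V_-(\Psi)$, that is, when $\V_-(\Psi)$ is shift-invariant. Finally, \eqref{refstr} implies $H\subset\si(\Phi)$ and hence $\mu(\si(H))\le\#\Phi$.
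\end{proof}

Our last example shows that shift-invariance cannot be deleted from the other two items. The perturbation is taken from Daubechies \cite{dau90}.

\begin{example}
Let $d=1$, $\dm=2$ and $\phi:=\chi_{[0,1)}$, let $w$ be the Haar wavelet, and put $\psi:=w+\gep Dw$ with $0<\gep<1$. The rule $J(D^jT_kw):=D^{j+1}T_{2k}w$ defines an isometry that maps $\V_+(w)$ into itself, and $D^jT_k\psi=(I+\gep J)D^jT_kw$. So $\psi$ is a homogeneous Riesz wavelet with $\V_+(\psi)=\V_+(w)$. Thus $W=\si(\phi)$, and $\{\phi;\psi\}$ is a Riesz wavelet.

For $j\ge2$, the function $D^{-j}\psi$ is a nonzero finite linear combination of shifts of $\phi$, so it generates $\si(\phi)$. Also $D^{-1}\psi-\gep w\in\si(\phi)$. Therefore $\si(H)=\si(\phi)\oplus\si(w)$ has constant dimension two, and $\V_-(\psi)$ is not shift-invariant by Proposition~\ref{prop:vii}. Apart from shift-invariance, $\psi$ satisfies item (iv) of \cite[Theorem~5.3]{han17}, and also item (i) if $\dim_{\V_-(\psi)}$ is read as $\dim_{\si(H)}$. Yet it fails item (iii) there, which requires $\si(\Phi)=\V_-(\psi)$.

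The dual basis consists of the vectors $(I+\gep J^*)^{-1}D^jT_kw$. It follows that
\[
\psi^{[k]}=\sum_{n\ge0,\ 2^n\mid k}(-\gep)^nD^{-n}w,\qquad
\psi^\natural=\sum_{n\ge0}(-\gep/2)^nD^{-n}w.
\]
Since $\psi^{[k]}$ depends on $k$, there is no dual wavelet. Nevertheless, the sum in item (iii) of Theorem~\ref{thm:riesz} equals one almost everywhere.
\end{example}

\begin{thebibliography}{99}

\bibitem{aus95} P.~Auscher, Solution of two problems on wavelets, \emph{J. Geom. Anal.} \textbf{5} (1995), 181--236.

\bibitem{bfmp09} L.~W.~Baggett, V.~Furst, K.~D.~Merrill and J.~A.~Packer, Generalized filters, the low-pass condition, and connections to multiresolution analyses, \emph{J. Funct. Anal.} \textbf{257} (2009), 2760--2779.

\bibitem{bmm99} L.~W.~Baggett, H.~A.~Medina and K.~D.~Merrill, Generalized multi-resolution analyses and a construction procedure for all wavelet sets in $\R^n$, \emph{J. Fourier Anal. Appl.} \textbf{5} (1999), 563--573.

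\bibitem{bdr94} C.~de~Boor, R.~A.~DeVore and A.~Ron, The structure of finitely generated shift-invariant spaces in $L_2(\R^d)$, \emph{J. Funct. Anal.} \textbf{119} (1994), 37--78.

\bibitem{bow00} M.~Bownik, The structure of shift-invariant subspaces of $L^2(\R^n)$, \emph{J. Funct. Anal.} \textbf{177} (2000), 282--309.

\bibitem{bow03} M.~Bownik, Riesz wavelets and generalized multiresolution analyses, \emph{Appl. Comput. Harmon. Anal.} \textbf{14} (2003), 181--194.

\bibitem{bow09} M.~Bownik, Intersection of dilates of shift-invariant spaces, \emph{Proc. Amer. Math. Soc.} \textbf{137} (2009), 563--572.

\bibitem{br05} M.~Bownik and Z.~Rzeszotnik, On the existence of multiresolution analysis for framelets, \emph{Math. Ann.} \textbf{332} (2005), 705--720.

\bibitem{br20} M.~Bownik and Z.~Rzeszotnik, Open problems in wavelet theory, in \emph{Operator Theory, Operator Algebras and Their Interactions with Geometry and Topology}, Birkh\"auser, 2020, 77--100; arXiv:1905.08230.

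\bibitem{chs02} C.~K.~Chui, W.~He and J.~St\"ockler, Compactly supported tight and sibling frames with maximum vanishing moments, \emph{Appl. Comput. Harmon. Anal.} \textbf{13} (2002), 224--262.

\bibitem{css98} C.~K.~Chui, X.~Shi and J.~St\"ockler, Affine frames, quasi-affine frames, and their duals, \emph{Adv. Comput. Math.} \textbf{8} (1998), 1--17.

\bibitem{dai22} X.~Dai, The answer to Baggett's problem is affirmative, preprint, arXiv:2210.01030.

\bibitem{dau90} I.~Daubechies, The wavelet transform, time-frequency localization and signal analysis, \emph{IEEE Trans. Inform. Theory} \textbf{36} (1990), 961--1005.

\bibitem{dhrs03} I.~Daubechies, B.~Han, A.~Ron and Z.~Shen, Framelets: MRA-based constructions of wavelet frames, \emph{Appl. Comput. Harmon. Anal.} \textbf{14} (2003), 1--46.

\bibitem{han17} B.~Han, Homogeneous wavelets and framelets with the refinable structure, \emph{Sci. China Math.} \textbf{60} (2017), 2173--2198; arXiv:1707.01453.

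\bibitem{hanbook} B.~Han, \emph{Framelets and Wavelets: Algorithms, Analysis, and Applications}, Birkh\"auser, 2017.

\bibitem{ltw01} D.~R.~Larson, W.-S.~Tang and E.~Weber, Riesz wavelets and multiresolution structures, \emph{Proc. SPIE} \textbf{4478} (2001).

\bibitem{lau02} R.~S.~Laugesen, Translational averaging for completeness, characterization and oversampling of wavelets, \emph{Collect. Math.} \textbf{53} (2002), 211--249.

\bibitem{law90} W.~M.~Lawton, Tight frames of compactly supported affine wavelets, \emph{J. Math. Phys.} \textbf{31} (1990), 1898--1901.

\bibitem{lem93} P.~G.~Lemari\'e-Rieusset, Ondelettes g\'en\'eralis\'ees et fonctions d'\'echelle \`a support compact, \emph{Rev. Mat. Iberoam.} \textbf{9} (1993), 333--371.

\bibitem{rs97} A.~Ron and Z.~Shen, Affine systems in $L_2(\R^d)$: the analysis of the analysis operator, \emph{J. Funct. Anal.} \textbf{148} (1997), 408--447.

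\bibitem{rs03} A.~Ron and Z.~Shen, The wavelet dimension function is the trace function of a shift-invariant system, \emph{Proc. Amer. Math. Soc.} \textbf{131} (2003), 1385--1398.

\bibitem{ros68} M.~Rosenblum, Vectorial Toeplitz operators and the Fej\'er--Riesz theorem, \emph{J. Math. Anal. Appl.} \textbf{23} (1968), 139--147.

\end{thebibliography}

\end{document}
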